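# A factor-two theorem for stochastic joint replenishment

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the stochastic joint replenishment problem, $n$ items face random demand. Every order incurs a shared fixed cost and a further fixed cost for each item included. We prove that a stationary rule with $2n+1$ parameters comes within a factor 2 of the optimal long-run average cost. The factor holds for any number of items, all setup costs and deterministic lead times, and arbitrary dependence between the items' demands. To our knowledge, no guarantee independent of $n$ was known, even for independent Poisson demands. The parameters can be found without dynamic programming on the joint state space. The method also gives dimension-free guarantees for correlated Lévy demands and state-dependent diffusions.

## 1. Introduction

Helmes, Stockbridge and Zhu [1, 2] show that an $(s,S)$ rule minimizes long-run average cost for a broad class of one-dimensional diffusion inventory models. We ask whether a rule with a few thresholds per item still performs well when many items share the fixed cost.

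This is the stochastic joint replenishment problem, which goes back to Balintfy [3]. Each order costs $K_0$ (the *major* cost), plus $K_i$ (a *minor* cost) for every item $i$ included.

### Previous results

* **Exact structure.** Without minor costs, Johnson [4] proved that a $(\sigma,S)$ policy is optimal, but its ordering region is $n$-dimensional. Ignall [5] showed that Balintfy's can-order policies need not be optimal even for two items.
* **Heuristics.** Can-order and related rules [3, 6, 7, 8] are assessed numerically, as is the recent deep-learning method of Ata, van Eekelen and Zhong [9]. The standard lower bound, due to Atkins and Iyogun [7], splits $K_0$ among the items. It can be too small by a factor of order $n$ (Section 8). Managing the items separately gives the trivial guarantee $n$.
* **Known demand.** For constant demand rates, Roundy [10] obtained the factor 1.02 and Segev [11] an approximation scheme. Online results such as [12] concern requests announced before they are served, so they involve no safety stock.
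* **Other stochastic systems with fixed costs.** Levi and Shi [13] obtained the factor 3 for one item with nonstationary demand. Hu obtained $5/3$ for two-stage serial systems [14] and, under cost restrictions, $5/2$ for one-warehouse multi-retailer systems [15]. The latter result assumes that the warehouse stores goods at least as cheaply as the retailers. It does not cover joint replenishment, which has no intermediate stock.

### New results

Our main policy has levels $c_i\le S_i$ for each item and one common threshold $\lambda$.

> Order when the total shortage cost rate reaches $\lambda$. Then raise every item that is below $c_i$ to $S_i$.

The following guarantees are relative to all nonanticipating policies. They allow arbitrary dependence across items.

| Demand | Minor costs | Guarantee |
|---|---|---|
| Nonnegative, possibly stock-dependent | arbitrary | $2$ |
| Nonnegative, possibly stock-dependent | none | $e/(e-1)<1.582$ |
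| Two-sided and stock-dependent, including diffusions | none | $2$ |
| Random walk, Lévy, Brownian, geometric Brownian | arbitrary | $3$ |
| Diffusions of the type in [1] | arbitrary | $2+\kappa$ |

The constant $\kappa$ is an explicit one-dimensional quantity, equal to 1 for both main examples of [1]. In the last three rows, the ordering times come from an optimal stopping problem. An explicit alternative adds 1 to the guarantee.

The proof takes $c_i$ to be the *median* level of item $i$ under a competing policy. With many items, that policy may never have all items below their medians at once. A supermodular subsolution of the optimality inequality shows that it must nevertheless pay half the joint cost of operating from $c$ (Lemma 1).

We borrow verification by subsolutions, as in [1], preservation of supermodularity [16], Shapley's marginal allocation [17], and threshold rounding from approximation algorithms [18]. The explicit alternative uses cost balancing in the spirit of [13, 19].

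## 2. Model and main theorem

Time is discrete until Section 7. The level of item $i$ lies in an interval $I_i$ of $\mathbb R$ or $\mathbb Z$. The set $I=\prod_i I_i$ is ordered coordinatewise.

Let $\omega_0,\omega_1,\dots$ be i.i.d. Demand in period $k$ acts by
$$\Phi_k(x)=\big(\varphi_i(x_i,\omega_k)\big)_{i\le n},$$
where $\varphi_i$ is measurable, $I_i$-valued and nondecreasing in $x_i$. The common noise permits any dependence between items. The model is **depleting** if $\varphi_i(x_i,\omega)\le x_i$ always.

Write $\Phi_{j,k}=\Phi_{k-1}\circ\dots\circ\Phi_j$, with $\Phi_{k,k}$ the identity, and $Pf(x)=\mathbb Ef(\Phi_0x)$. We use the same symbols for a single coordinate.

A **policy** is adapted to a filtration $(\mathcal F_k)$ such that $\omega_k$ is $\mathcal F_{k+1}$-measurable and independent of $\mathcal F_k$. In period $k$ it raises the level from $X_k^-$ to some $X_k\ge X_k^-$ in $I$. Then $X_{k+1}^-=\Phi_k(X_k)$. History dependence and randomization are allowed.

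The setup costs are $K_0>0$ and $K_i\ge0$, and $\bar K=\sum_{i=0}^nK_i$. Holding costs $h_i:I_i\to[0,\infty)$ are nondecreasing. Shortage costs $b_i:I_i\to[0,\infty)$ are nonincreasing, and $b(x)=\sum_ib_i(x_i)$. No convexity is assumed. Define
$$B_T=\frac1T\,\mathbb E\sum_{k<T}\big[K_0\mathbf 1\{X_k\ne X_k^-\}+b(X_k)\big],$$
$$H_{i,T}=\frac1T\,\mathbb E\sum_{k<T}h_i(X_{k,i}),\qquad \nu_{i,T}=\frac1T\sum_{k<T}\mathbb P(X_{k,i}>X_{k,i}^-),$$
and $C_T=B_T+\sum_i(H_{i,T}+K_i\nu_{i,T})$. The cost of the policy is $\limsup_T C_T$. Let $\mathrm{OPT}$ be its infimum over all policies and initial states.

**The classical model.** Here $x_i$ is the inventory position and $\varphi_i=x_i-D_i$, where $D$ is an integrable nonnegative random vector. Let $D_i'$ be the demand over item $i$'s deterministic lead time plus one period. The usual lead-time reduction gives
$$h_i(x)=\hat h_i\,\mathbb E(x-D_i')^+,\qquad b_i(x)=\hat b_i\,\mathbb E(D_i'-x)^+,$$
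with rates $\hat h_i,\hat b_i>0$. Linear purchasing costs add a constant and are omitted, as usual. Lost sales with zero lead time, where $\varphi_i=(x_i-D_i)^+$, also give a depleting model.

A **can-order policy** consists of vectors $c\le S$ in $I$ and a *trigger*. When the trigger fires, every item with $X_{k,i}^-<c_i$ is raised to $S_i$. Nothing else is ordered. The **threshold trigger** fires when $b(X_k^-)\ge\lambda$.

Our upper bounds hold from every initial state at most $S$. In the classical model with $\mathbb ED_i>0$ they hold from every deterministic initial state, as noted after Lemma 3.

For a depleting model, define
$$M(c)=\sup\Big\{\lambda:\ \sum_{k\ge0}\mathbb E\big(\lambda-b(\Phi_{0,k}c)\big)^+\le K_0\Big\},\tag{1}$$
$$A_i(y)=\sup\Big\{a:\ \sup_{z\in I_i}\sum_{k\ge0}\mathbb E\big[(a-h_i(\Phi_{0,k}z))^+\,\mathbf 1\{\Phi_{0,k}z\ge y\}\big]\le K_i\Big\},\tag{2}$$
$$J(c)=M(c)+\sum_iA_i(c_i).$$
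Informally, $M(c)$ is the major and shortage cost of restarting from $c$ at every order. The term $A_i(y)$ is the holding and minor cost of keeping item $i$ at or above $y$.

**Theorem 1.** *Suppose the model is depleting.*

*(a) For every $c\in I$ and $\varepsilon>0$, some can-order policy with levels $c$ and a threshold trigger costs at most $J(c)+\varepsilon$.*

*(b) We have $\inf_cJ(c)\le2\,\mathrm{OPT}$. If $K_1=\dots=K_n=0$, then $\inf_cJ(c)\le\frac e{e-1}\mathrm{OPT}$.*

Throughout, $p_T=T^{-1}\sum_{k<T}\mathrm{Law}(X_k)$. For bounded measurable $f$, we have $\mathbb E Pf(X_k)=\mathbb Ef(X_{k+1}^-)$, and therefore
$$\mathbb E\sum_{k<T}(f-Pf)(X_k)=\mathbb E\sum_{k<T}\big[f(X_k)-f(X_k^-)\big]+\mathbb Ef(X_0^-)-\mathbb Ef(X_T^-).\tag{3}$$

## 3. The joint cost

This section does not assume depletion. For $c\in I$ and $\lambda\in\mathbb R$, put $V_0=0$ and
$$V_{m+1}(x)=\big(\lambda-b(x\wedge c)+(PV_m)(x\wedge c)\big)^+.\tag{4}$$
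By induction, $V_m(x)$ is nondecreasing in $m$, $x$ and $\lambda$, is continuous in $\lambda$, and satisfies
$$0\le V_m(x)=V_m(x\wedge c)\le V_m(c)\le m\lambda^+.$$

For $m\ge1$, the number $V_m(c)$ vanishes when $\lambda\le b(c)$ and grows with slope at least 1 thereafter. Hence it equals $K_0$ at a unique value $\lambda=M_m(c)$. These values are nonincreasing in $m$. Define
$$M(c)=\lim_mM_m(c)\in[\,b(c),\,b(c)+K_0\,].$$

In a depleting model, $b$ never decreases along an uncontrolled path. Induction then gives
$$V_m(x)=\sum_{k<m}\mathbb E\big(\lambda-b(\Phi_{0,k}(x\wedge c))\big)^+,\tag{5}$$
so this definition of $M$ agrees with (1).

**Lemma 1.** *For every $c\in I$ there are numbers $\xi_i(c)\ge0$ with $\sum_i\xi_i(c)\le M(c)$ such that, for every policy and every $T$,*
$$B_T+\frac{K_0}T\ \ge\ M(c)-\sum_i\xi_i(c)\,p_T(x_i>c_i).\tag{6}$$

Only the one-dimensional marginals of $p_T$ appear in (6).

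*Proof.* **Step 1: supermodularity.** Let $\mathcal C$ be the class of nondecreasing measurable functions on $I$ satisfying
$$f(x\vee y)+f(x\wedge y)\ge f(x)+f(y).$$
It contains $\lambda-b$ and is closed under sums, bounded mixtures and finite pointwise limits. It is closed under composition with maps that act nondecreasingly on each coordinate separately, because such maps preserve $\vee$ and $\wedge$.

It is also closed under $f\mapsto f^+$. Indeed, the interval $[f(y),f(x\vee y)]$ is at least as long as $[f(x\wedge y),f(x)]$ and starts no further to the left. A nondecreasing convex function therefore increases at least as much over the first interval as over the second.

Thus every $V_m$ belongs to $\mathcal C$. Take $\lambda=M(c)$ and set
$$V=\lim_mV_m,\qquad Q=\lambda-b+PV.$$
Since $\lambda\le M_m(c)$ for all $m$, we have $0\le V\le V(c)\le K_0$. Moreover, $Q\in\mathcal C$ and $V(x)=Q(x\wedge c)^+$. As $Q(c)\ge\lambda-b(c)\ge0$, we have $V(c)=Q(c)$. Consequently
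$$Q(z)-Q(c)\le\lambda\qquad(z\in I).\tag{7}$$

**Step 2: cost shares.** Choose a nondecreasing sequence $z^j\ge c$ in $I$ that eventually dominates each point of $I$. For $E\subseteq[n]=\{1,\dots,n\}$, let $z^j_E$ equal $z^j$ on $E$ and $c$ elsewhere. Define
$$\psi(E)=\lim_jQ(z_E^j)-Q(c).$$
This set function is nondecreasing and supermodular. It satisfies $\psi(\emptyset)=0$, and $\psi([n])\le\lambda$ by (7).

Put $\xi_i=\psi([i])-\psi([i-1])$. These numbers are nonnegative and sum to at most $\lambda$. By supermodularity,
$$\psi(E)=\sum_{i\in E}\big[\psi(E\cap[i])-\psi(E\cap[i-1])\big]\le\sum_{i\in E}\xi_i .$$

**Step 3: verification.** For $x\in I$, let $E=\{i:x_i>c_i\}$. Then
$$\begin{aligned}
b(x)+V(x)-PV(x)&=\lambda+V(x)-Q(x)\\
&\ge\lambda+Q(x\wedge c)-Q(x)\\
&\ge\lambda+Q(c)-Q(x\vee c)\\
&\ge\lambda-\psi(E)\ \ge\ \lambda-\sum_{i\in E}\xi_i.
\end{aligned}$$
Evaluate this at $X_k$, sum over $k<T$, and apply (3) to $V$. Since $0\le V\le K_0$, the right side of (3) is at most $K_0$ times the expected number of orders, plus $K_0$. Dividing by $T$ gives (6). ∎

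Next we bound the same cost from above. For $\lambda>M(c)$, choose $m$ with $V_m(c)\ge K_0$. The **stopping trigger** fires when $X_k^-$ lies in
$$\Gamma=\{x:\ b(x)\ge\lambda,\ V_m(x)=0\}.$$
In a depleting model, (5) shows that this is exactly the threshold trigger.

The **budget trigger** needs no computation. It fires at time 0. After firing at time $s$, it next fires at the first $t>s$ with $\sum_{s<k\le t}b(X_k^-)>K_0$.

**Lemma 2.** *Let $S\ge c$ and $\lambda>M(c)$. The stopping trigger gives $\limsup_TB_T\le\lambda$. The budget trigger gives $\limsup_TB_T\le2\lambda$.*

*Proof.* We claim that
$$b(x)+V_m(x)-PV_m(x)\le\lambda\qquad(x\notin\Gamma).\tag{8}$$
If $V_m(x)=0$, then $b(x)<\lambda$ and (8) follows. Otherwise, monotonicity gives
$$V_m(x)=\lambda-b(x\wedge c)+(PV_{m-1})(x\wedge c)\le\lambda-b(x)+PV_m(x).$$

When the stopping trigger fires, the new state is at least $c$. Thus $V_m$ rises from 0 to at least $K_0$, and no state $X_k$ lies in $\Gamma$. Summing (8) and applying (3) proves the first assertion.

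For the second, construct a reference process with the same noise. Set $Z_0=c$ and $Z_k^-=\Phi_{k-1}(Z_{k-1})\wedge c$. If $V_m(Z_k^-)=0$, reset $Z_k=c$ and charge $K_0$. Otherwise put $Z_k=Z_k^-$. Also charge $b(Z_k)$ in every period. Since $V_m(x)=V_m(x\wedge c)$, the preceding argument bounds the average reference cost by $\lambda$.

Let $s<t$ be consecutive firings of the budget trigger. Our major and shortage costs in periods $s,\dots,t-1$ total at most
$$K_0+b(c)+\Sigma,\qquad\text{where }\ \Sigma=\sum_{s<k<t}b(X_k)\le K_0.$$
Let $R$ be the reference cost in periods $s+1,\dots,t$.

* If $Z$ is reset in these periods, then $R\ge K_0+b(c)$.
* Otherwise $Z_k\le X_k^-\wedge c$ throughout these periods, because $Z_s\le c\le X_s$. Hence both $R>K_0$ and $R\ge\Sigma+b(c)$.

In either case our cost is at most $2R$. An unfinished final phase costs at most $2K_0+b(c)$. ∎

## 4. The item costs and the proof of Theorem 1

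**Lemma 3.** *Suppose the model is depleting, and fix $i$ and $c_i$.*

*(a) Every policy satisfies*
$$H_{i,T}+K_i\nu_{i,T}+\frac{K_i}T\ \ge\ A_i(c_i)\,p_T(x_i\ge c_i).\tag{9}$$

*(b) For each $a>A_i(c_i)$ there is $S_i\ge c_i$ such that a can-order policy with any trigger satisfies $\limsup_T(H_{i,T}+K_i\nu_{i,T})\le a$.*

*Proof.* Drop the index $i$. From (2), $h(c)\le A(c)\le h(c)+K$. Put
$$g(x)=(a-h(x))^+\mathbf 1\{x\ge c\},\qquad G_m=\sum_{k<m}P^kg,\qquad G=\lim_mG_m.$$

(a) Take $a=A(c)$. Monotone convergence in (2) gives $0\le G\le K$. Also
$$a\,\mathbf 1\{x\ge c\}\le h(x)+g(x)=h(x)+G(x)-PG(x).$$
Applying (3) to $G$ gives (9).

(b) Let $m$ be the least integer with $\sup G_m>K$, and choose $S$ with $G_m(S)>K$. Since $G_m=g+PG_{m-1}$ and $G_{m-1}\le K$, we have $g(S)>0$. Hence $S\ge c$ and $h(S)<a$.

By depletion, the level never exceeds $S$. For $x\le S$,
$$G_m(x)-PG_m(x)\le g(x)\le a-h(x).$$
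Depletion also gives $G_m=0$ below $c$. Every order for this item therefore raises $G_m$ by more than $K$. Apply (3) to the bounded function $G_m$. ∎

Starting from $x^0>S$ adds at most $h(x^0)\,\mathbb P(\Phi_{0,k}x^0>S)$ to this estimate in period $k$. In the classical model with positive mean demand, that term tends to zero.

*Proof of Theorem 1.* Part (a) follows from Lemmas 2 and 3(b), with $\lambda$ close to $M(c)$ and each $a$ close to $A_i(c_i)$.

For (b), fix a policy and a horizon $T$. For $0<u<1$, let $q_i^T(u)\in I_i$ be the lower $u$-quantile of the $i$th marginal of $p_T$. Then
$$p_T\big(x_i>q_i^T(u)\big)\le1-u\le p_T\big(x_i\ge q_i^T(u)\big).$$
Lemma 1 therefore gives
$$u\,M\big(q^T(u)\big)\le B_T+K_0/T.\tag{10}$$

Take $c=q^T(1/2)$. Adding (10) and the inequalities (9) yields
$$J(c)\le2\,(C_T+\bar K/T).$$
Let $T\to\infty$ and take the infimum over policies.

If all minor costs vanish, then $A_i=h_i$. Moreover, $\int_0^1h_i(q_i^T(u))\,du=H_{i,T}$. Averaging over $u\in(1/e,1)$ gives
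$$\Big(1-\frac1e\Big)\inf_cJ(c)\le\int_{1/e}^1\Big[\frac{B_T+K_0/T}{u}+\sum_ih_i\big(q_i^T(u)\big)\Big]du\le C_T+\frac{K_0}T.$$
Again let $T\to\infty$. ∎

## 5. Finding the parameters

The medians of a near-optimal policy are unknown. However, (6) and (9) are linear in its marginals, so a projected gradient method can find a good $c$.

Consider the classical model with $I_i=\mathbb Z$. Put $\bar C=\bar K+\sum_i\min(h_i+b_i)$. Ordering up to the minimizers in every period shows that $\mathrm{OPT}\le\bar C$. Write
$$\{x:\ h_i(x)\le3\bar C,\ b_i(x)\le3\bar C\}=\{\alpha_i,\dots,\beta_i\},\qquad d=\sum_i(\beta_i-\alpha_i+2).$$
Thus $d$ is the sum of the numbers of relevant levels, whereas the size of the joint state space is their product.

Let $\mathcal Y$ be the box of vectors $y=(y_{i,l})\in[0,1]^d$, indexed by $\alpha_i\le l\le\beta_i+1$, with $y_{i,\alpha_i}\ge\frac12\ge y_{i,\beta_i+1}$. Fix $0<\gamma<\frac12$, start at any $y\in\mathcal Y$, and repeat:

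1. Let $c_i$ be the largest $l\le\beta_i$ with $y_{i,l}\ge\frac12$. Stop if $J(c)=0$.
2. Let $w$ have entry $A_i(c_i)/J(c)$ at $(i,c_i)$, entry $-\xi_i(c)/J(c)$ at $(i,c_i+1)$, and zeros elsewhere. Compute any $\hat w$ with $\|\hat w-w\|_1\le\gamma/2$.
3. Replace $y$ by the projection of $y-\gamma\hat w/8$ onto $\mathcal Y$.

**Theorem 2.** *One of the first $\lfloor16d/\gamma^2\rfloor+1$ vectors $c$ satisfies $J(c)\le2\,\mathrm{OPT}/(1-2\gamma)$.*

*Proof.* Suppose not. Choose a policy and horizon such that $C=C_T+\bar K/T$ satisfies $C\le3\bar C/2$ and $C<(\frac12-\gamma)J(c)$ for all these vectors. Put $y^*_{i,l}=p_T(x_i\ge l)$. We have $b_i>3\bar C$ below $\alpha_i$ and $h_i>3\bar C$ above $\beta_i$. Markov's inequality therefore gives $y^*\in\mathcal Y$.

Consider the affine function
$$\mathcal L_c(y)=M(c)-\sum_i\xi_i(c)\,y_{i,c_i+1}+\sum_iA_i(c_i)\,y_{i,c_i},$$
whose gradient is $J(c)w$. By (6) and (9), $\mathcal L_c(y^*)\le C$. The current iterate has $y_{i,c_i}\ge\frac12\ge y_{i,c_i+1}$, so $\mathcal L_c(y)\ge J(c)/2$. Hence $\langle w,y-y^*\rangle\ge\gamma$ and $\langle\hat w,y-y^*\rangle\ge\gamma/2$.

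Since $\|w\|_1\le1$, we have $\|\hat w\|_2\le2$. Each step therefore reduces $\|y-y^*\|_2^2$ by at least $\gamma^2/8-\gamma^2/16=\gamma^2/16$. Initially this quantity is at most $d$, a contradiction. ∎

Each iteration involves only the uncontrolled demand. The number $A_i(c_i)$ is a one-dimensional renewal computation, and $M(c)$ is determined by the monotone scalar condition (1). The shares $\xi_i$ are successive differences of $n+1$ values of
$$\psi(E)=\sum_{i\in E}b_i(c_i)+\mathbb EV(c-D^E)-\mathbb EV(c-D),$$
where $D^E$ is $D$ with its coordinates in $E$ set to zero. By (5), these are expectations of explicit functionals of a demand path, which can be estimated by simulation.

## 6. Two-sided demand

We now drop depletion, which allows returns and diffusion noise. We assume:

**(C)** Each $I_i$ is an open real interval, $\varphi_i(\cdot,\omega)$ and $b_i$ are continuous, and $h_i+b_i\to\infty$ at both ends of $I_i$.

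A class of policies has *guarantee* $\rho$ if the infimum of its costs is at most $\rho\,\mathrm{OPT}$.

**Theorem 3.** *Under (C), can-order policies with the stopping trigger have*

*(a) guarantee 2 if all minor costs vanish;*

*(b) guarantee 3 for arbitrary minor costs, if $I_i=\mathbb R$ and $\varphi_i=x_i-D_i$ for a real random vector $D$.*

*With the budget trigger, the guarantees are 3 and 4.*

We need three lemmas.

**Lemma 4.** *Under (C), $M$ is continuous.*

*Proof.* By (4) and dominated convergence, $V_m(x)$ is jointly continuous in $(\lambda,c,x)$. Strict monotonicity at the root then makes $M_m$ continuous. It suffices to prove $M\ge M_m-K_0/m$, since this gives uniform convergence.

Let $Z_0=c$ and $Z_{k+1}=\Phi_k(Z_k)\wedge c$. Recursion (4) is the dynamic programming equation for
$$V_j(c)=\max_{\tau\le j}\mathbb E\sum_{k<\tau}\big(\lambda-b(Z_k)\big),$$
where $\tau$ ranges over stopping times.

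Take $\lambda=M_m(c)-K_0/m$. We show by induction that $V_j(c)\le K_0$ for all $j$. This is clear for $j\le m$. For $j>m$, use $V_{j-m}\le K_0$ to obtain
$$V_j(c)\le\max_{\tau\le m}\mathbb E\Big[\sum_{k<\tau}\big(\lambda-b(Z_k)\big)+K_0\mathbf 1\{\tau=m\}\Big]\le\max_{\tau\le m}\mathbb E\sum_{k<\tau}\big(M_m(c)-b(Z_k)\big)=K_0.$$
Thus $\lambda\le M_j(c)$ for every $j$. ∎

For a single item, with its index dropped, define
$$Y_k=\max_{0\le j\le k}\Phi_{j,k}S,\qquad \bar h(S)=\sup_k\mathbb Eh(Y_k),\qquad L(c,S)=\sum_{k\ge0}\mathbb P\Big(\min_{j\le k}\Phi_{0,j}S\ge c\Big).$$
The number $L(c,S)$ is the mean time needed to fall below $c$ from $S$.

**Lemma 5.** *(a) A can-order policy with any trigger has $H_T\le\bar h(S)$ and $\limsup_T\nu_T\le1/L(c,S)$.*

*(b) Every policy satisfies $H_T\ge\mathbb Eh(Y_m)\,\big(p_T(x\ge S)-m/T\big)^+$ for all $S$ and $m$.*

*Proof.* (a) Induction gives $X_k\le Y_k$, which proves the first bound. For the second, let
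$$\ell_m(x)=\sum_{k<m}\mathbb P\Big(\min_{j\le k}\Phi_{0,j}x\ge c\Big).$$
This bounded function vanishes below $c$ and satisfies $\ell_m-P\ell_m\le1$. By (3), $\ell_m(S)\limsup_T\nu_T\le1$. Let $m\to\infty$.

(b) Fix $t\ge0$. For $r\le k$, let $E_{k,r}$ be the event that $r$ is the least $j\ge0$ with $h(\Phi_{k-j,k}S)>t$. This event depends only on $\omega_{k-r},\dots,\omega_{k-1}$, so it is independent of $\mathcal F_{k-r}$. Its probability $e_r$ does not depend on $k$, and $\sum_{r\le m}e_r=\mathbb P(h(Y_m)>t)$.

For fixed $k$, the events $E_{k,r}\cap\{X_{k-r}\ge S\}$ are disjoint. Each implies $h(X_k)>t$, because orders only raise the level. Therefore
$$\sum_{k<T}\mathbb P\big(h(X_k)>t\big)\ge\sum_{r\le m}e_r\sum_{0\le j<T-r}\mathbb P(X_j\ge S)\ge\mathbb P\big(h(Y_m)>t\big)\big(T\,p_T(x\ge S)-m\big)^+.$$
Integrate over $t$. ∎

**Lemma 6.** *For a random walk, the expected number of visits to any closed interval of length at most $S-c$, from any starting point, is at most $L(c,S)$.*

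*Proof.* We use the classical decomposition at the minimum. By translation, start the walk $W$ at 0. Call $j$ a ladder time if $W_j<W_l$ for every $l<j$; this includes $j=0$. Let $U(F)$ be the expected number of ladder times $j$ with $W_j\in F$, and put
$$\Lambda(F)=\sum_{r\ge0}\mathbb P\Big(\min_{l\le r}W_l\ge0,\ W_r\in F\Big).$$

Split a path of length $k$ at the first time it attains its minimum, and sum over $k$. This gives
$$\sum_k\mathbb P(W_k\in F)=\int U(F-y)\,\Lambda(dy),\qquad L(c,S)=U([c-S,0])\,\Lambda(\mathbb R).$$
If $F'$ is a closed interval of length at most $S-c$, restarting at the first ladder point in $F'$ shows that $U(F')\le U([c-S,0])$. Apply this to $F'=F-y$. ∎

*Proof of Theorem 3.* Let $\theta=1$ for the stopping trigger and $\theta=2$ for the budget trigger. Fix a policy of finite cost $C$, and numbers $u,v>0$ with $u+v\le1$.

By (C) and Markov's inequality, the vectors $q^T(u)$ and $q^T(1-v)$ stay in a compact subset of $I$ for large $T$. Pass to a subsequence along which they converge to $c^*\le S^*$, and along which $B_T,H_{i,T},\nu_{i,T}$ converge to $B,H_i,\nu_i$. Then
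$$B+\sum_i(H_i+K_i\nu_i)\le C.$$

Inequality (10) did not use depletion. With Lemma 4 it gives $M(c^*)\le B/u$. Lemma 5(b) gives $\bar h_i(S_i)\le H_i/v$ whenever $S_i<S_i^*$.

Now take $c\le S$, with $c$ sufficiently close to $c^*$ and $S_i<S_i^*$ for all $i$. By Lemmas 2, 4 and 5(a), there is a can-order policy of cost at most
$$\frac{\theta B}u+\sum_i\frac{H_i}v+\sum_i\frac{K_i}{L_i(c_i,S_i)}+\varepsilon.\tag{11}$$

(a) Take $u=\theta/(\theta+1)$ and $v=1/(\theta+1)$, and choose $c=S$ just below $c^*=S^*$. Then (11) is at most $(\theta+1)C+\varepsilon$.

(b) Take $c_i=c_i^*-2\delta$ and $S_i=S_i^*-\delta$ for small $\delta>0$. The interval $[q_i^T(u),q_i^T(1-v)]$ has $p_T$-mass at least $1-u-v$. Its length is eventually less than $S_i-c_i$.

Item $i$ follows an uncontrolled path from time 0 and after each of its orders. Lemma 6 therefore gives
$$T(1-u-v)\le(1+T\nu_{i,T})\,L_i(c_i,S_i).$$
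Take $u=\theta/(\theta+2)$ and $v=1/(\theta+2)$. Letting $T\to\infty$ gives $1/L_i(c_i,S_i)\le(\theta+2)\nu_i$. Hence (11) is at most $(\theta+2)C+\varepsilon$. ∎

## 7. Continuous review and diffusions

Now orders may be placed at arbitrary stopping times, and $h_i,b_i$ are cost rates. Between orders, the levels follow one of two models:

* the demand is an $n$-dimensional Lévy process; or
* $dX_i=\mu_i(X_i)\,dt+\sigma_i(X_i)\,dW_i$, where $W$ is a Brownian motion with any correlation matrix. Here $\mu_i$ and $\sigma_i>0$ are locally Lipschitz on an open interval $I_i$ with inaccessible endpoints.

In both cases the uncontrolled flow $\Phi_{s,t}$ acts continuously and nondecreasingly on each coordinate. We assume:

**(R)** For each $\varepsilon>0$ there is $\Delta>0$ such that $\mathbb Ef(\Phi_{0,t}x)\le(1+\varepsilon)f(x)+\varepsilon$ for all $t\le\Delta$, all $x$, and each $f\in\{h_i,b_i\}$.

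This holds for Lipschitz costs with integrable Lévy demand or bounded diffusion coefficients. It also holds for geometric Brownian motion with power costs, as in [1].

For diffusions with minor costs, assume as in [1] that each left endpoint is attracting, each right endpoint is non-attracting, and each speed measure is finite near the right endpoint. Let $s_i$ be the scale density and $\varrho_i=1/(\sigma_i^2s_i)$ the speed density. Put
$$\kappa=\max_i\ \sup_{y\in I_i}\ \frac{\varrho_i(y)\int_{z<y}s_i(z)\,dz}{s_i(y)\int_{z>y}\varrho_i(z)\,dz}.$$
Substituting the scale and speed densities gives $\kappa=1$ for the drifted and geometric Brownian motions of [1].

**Theorem 4.** *Assume (R). Can-order policies reviewed on sufficiently fine time grids have the following guarantees against all continuous-review policies.*

*(a) For nondecreasing Lévy demand, including correlated compound Poisson demand, the threshold trigger has guarantee 2. Without minor costs it has guarantee $e/(e-1)$.*

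*(b) Under (C), the stopping trigger has guarantee 2 in both models if there are no minor costs. With minor costs, it has guarantee 3 for Lévy demand and $2+\kappa$ for diffusions. The budget trigger adds 1 to each of these guarantees.*

*Proof.* Fix $\varepsilon$ and take $\Delta$ from (R). Form the discrete model with maps $\Phi_{k\Delta,(k+1)\Delta}$, replacing each cost rate $f$ by the period cost $\Delta((1+\varepsilon)f+\varepsilon)$. By (R), a discrete policy run in continuous time costs at most $1/\Delta$ times its discrete cost.

Conversely, take a continuous-review policy of finite cost $C$. Let $\vartheta$ be independent and uniform on $[0,\Delta)$. Set $X_k=X(\vartheta+k\Delta)$ and $X_0^-=X_0$. By comparison of paths, $X_{k+1}$ dominates the uncontrolled continuation of $X_k$, with equality for each item not ordered in between. Thus $(X_k)$ is a discrete policy.

This policy places no more orders than the original, jointly or for any item. Its measure $p_T$ is the average law of $X(t)$ over $[0,T\Delta]$. Its cost is therefore at most $\Delta((1+\varepsilon)C+2n\varepsilon)$. Applying Theorems 1 and 3 and letting $\varepsilon\to0$ proves every claim except the one involving $\kappa$.

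For that claim, assume $\kappa<\infty$ and define $\zeta_i$ by $\zeta_i'(y)=2s_i(y)\int_{z>y}\varrho_i(z)\,dz$. We use two standard facts, which follow from [1, Propositions 2.5 and 2.6]:

* The mean passage time from $S_i$ down to $c_i$ is $\zeta_i(S_i)-\zeta_i(c_i)$.
* From any starting point, the expected total occupation density at $y$ is at most $2\varrho_i(y)\int_{z<y}s_i(z)\,dz$, and hence at most $\kappa\zeta_i'(y)$.

Repeat the proof of Theorem 3, now letting $T\nu_{i,T}$ be the expected number of *original* orders of item $i$ in $[0,T\Delta]$. The cost bound above remains valid with this count. The second fact and the strong Markov property give, in the limit,
$$\Delta(1-u-v)\le\kappa\,\nu_i\big(\zeta_i(S_i^*)-\zeta_i(c_i^*)\big).$$

Choose $c_i$ and $S_i$ by lowering $c_i^*$ and $S_i^*$ by the same small amount in the scale $\zeta_i$. Sampling can only delay the observed passage, so the first fact gives
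$$\Delta L_i(c_i,S_i)\ge\zeta_i(S_i^*)-\zeta_i(c_i^*).$$

Put $\rho=\theta+1+\kappa$, $u=\theta/\rho$ and $v=1/\rho$. The last two displays give $1/L_i(c_i,S_i)\le\rho\nu_i$. Thus (11) is, up to an arbitrarily small error, at most $\rho\Delta((1+\varepsilon)C+2n\varepsilon)$. Divide by $\Delta$ and let $\varepsilon\to0$. ∎

## 8. Two examples and the limits of the result

**Splitting the major cost cannot give a constant factor.** Take independent Bernoulli$(1/n)$ demands, $I_i=\mathbb Z$, $h_i(x)=x^+$, $b_i(x)=n(-x)^+$, $K_0=n$ and $K_i=0$.

The bound of [7] gives item $i$ a share $k_i$ of $K_0$ and adds the single-item optima. Ordering up to zero costs item $i$ only $k_i/n$ per period. The bound is therefore at most 1 for every allocation.

In the joint system, suppose $j$ items have positive stock after ordering. The holding cost is at least $j$. With probability at least $1-(1-1/n)^{n-j}$, some other item starts the next period below zero. That forces a major or shortage cost of at least $n$. Hence
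$$\mathrm{OPT}\ge\min_{0\le j\le n}\Big[j+n\big(1-(1-1/n)^{n-j}\big)\Big]\ge(1-1/e)\,n.$$
In contrast, Theorem 1 shows that $\frac12\inf_cJ(c)$ always lies between $\frac12\mathrm{OPT}$ and $\mathrm{OPT}$.

**The constant 2 in Theorem 1(b) is sharp.** Take one item on $\mathbb Z$ with demand 1 per period and $K_0=K_1=1$. Let $h(x)=4\cdot\mathbf 1\{x>N\}$ and $b(x)=4\cdot\mathbf 1\{x<1\}$. Cycling through the levels $N,\dots,1$ costs $2/N$. For $1\le c\le N$,
$$J(c)=\frac1c+\frac1{N-c+1}\ge\frac4{N+1},$$
and $J(c)\ge4$ otherwise. Let $N\to\infty$.

This example concerns the bound $J$. The exact worst-case ratio of the policy class remains open. We have also not removed $\kappa$ for general diffusions with minor costs, or treated the accessible boundaries and level-dependent ordering costs allowed in [1].
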